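# Anti-symplectic involutions of S² × S²: one ruling and its mirror image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Moon proved that an anti-symplectic involution $R$ of the monotone $S^2\times S^2$ whose fixed set is a sphere is Hamiltonian conjugate to $(x,y)\mapsto(-y,-x)$. We give a one-page proof. If $p\colon S^2\times S^2\to S^2$ is a Gromov ruling for an anti-invariant almost complex structure, then $(p,-p\circ R)$ conjugates $R$ to the model, and Moser's argument makes the conjugacy symplectic. The fixed sphere enters only through the fact that its homology class is nonzero. For this reason the argument extends to all anti-symplectic involutions of the monotone $S^2\times S^2$.

## 1. Introduction

Let $\sigma$ be the round area form of total area $1$ on $S^2\subset\mathbb R^3$. Put

$$Q=S^2\times S^2,\qquad \omega=\sigma\oplus\sigma,\qquad R_0(x,y)=(-y,-x).$$

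An *anti-symplectic involution* is a diffeomorphism $R$ of $Q$ with $R^2=\mathrm{id}$ and $R^*\omega=-\omega$. The map $R_0$ is an example, and its fixed set is the antidiagonal.

**Theorem 1** (Kim–Moon [KM]). *Let $R$ be an anti-symplectic involution of $(Q,\omega)$ whose fixed set $L$ is a Lagrangian sphere. Then $R=\Gamma^{-1}\circ R_0\circ\Gamma$ for some $\Gamma\in\mathrm{Ham}(Q,\omega)$.*

### Previous proofs

The simplest proof I know of in the literature is that of Kim and Moon. It follows the plan of Hind's proof [H] that Lagrangian spheres in $Q$ are unknotted. They take the two Gromov foliations of an anti-invariant almost complex structure, and then:

1. prove that every leaf meets $L$ exactly once and transversally [KM, Proposition 2.3];
2. choose a diffeomorphism from $L$ to the antidiagonal and extend it to $Q$, using the projections onto $L$ along the leaves [KM, §2.3];
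3. prove, using moduli spaces and evaluation maps, that the extension and its inverse are smooth [KM, Remark 2.4];
4. prove that the extension is equivariant [KM, Lemma 2.5].

They finish with Moser's argument and Gromov's theorem on the symplectomorphism group of $Q$.

As noted in [KM, Remark 1.1], the theorem can also be obtained from the scheme announced by Kharlamov and Shevchishin [KS] for rational symplectic 4-manifolds. That scheme is much more general. It uses equivariant blow-ups, rulings with singular fibres, and inflation.

### What is new

We replace all of items 1–4 by the formula

$$\Phi=(p,\,-p\circ R),$$

where $p\colon Q\to S^2$ is a single Gromov ruling. This map is smooth because $p$ and $R$ are smooth. It is equivariant because $R^2=\mathrm{id}$. We never need to know how a holomorphic curve meets $L$.

The formula is modelled on the classical description of the real ellipsoid quadric as $\mathbb{CP}^1\times\overline{\mathbb{CP}^1}$ with the factors exchanged. The other ingredients are not new. The anti-invariant almost complex structure and the exchange of the two foliations appear in [KM], and Evans [E] used the analogous exchange for the symplectic involution $(x,y)\mapsto(y,x)$. The taming and Moser argument goes back to Gromov [G], and is used equivariantly in [KM]. We prove all the parts of this that we need.

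Section 2 states the two theorems we quote, and Section 3 is the whole proof. Section 4, which is not needed for Theorem 1, treats the remaining anti-symplectic involutions.

## 2. Two theorems of Gromov

Let $A=[S^2\times\mathrm{pt}]$ and $B=[\mathrm{pt}\times S^2]$ be the standard basis of $H_2(Q;\mathbb Z)$. A 2-form $\eta$ *tames* an almost complex structure $J$ if $\eta(v,Jv)>0$ for all $v\ne0$. Such a form is nondegenerate. A *$J$-sphere* is an embedded 2-sphere with $J$-invariant tangent planes, oriented by $J$.

**(G1)** ([G, 2.4.A₁]; [MS, Proposition 9.4.4 and the proof of Theorem 9.4.7].) *Suppose that $\omega$ tames $J$. Then the $J$-spheres in class $A$ are exactly the fibres of a smooth submersion $Q\to S^2$, and the same holds for $B$. Each sphere of the first family meets each sphere of the second exactly once, and transversally.*

**(G2)** ([G]; [MS, §9.5].) *A symplectomorphism of $(Q,\omega)$ that acts trivially on $H_2(Q;\mathbb Z)$ is symplectically isotopic to the identity. Since $H^1(Q;\mathbb R)=0$, it is Hamiltonian.*

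Neither statement involves an involution or a Lagrangian, and both are also inputs to the proof in [KM].

We call a submersion $p$ as in (G1) a *ruling* if

$$p^*\sigma(v,Jv)>0\quad\text{whenever } dp(v)\neq0. \tag{1}$$

This is only a choice of sign. Both $J$ and $p^*\sigma$ orient the plane bundle $TQ/\ker dp$. As $Q$ is connected, these orientations agree everywhere or nowhere, and in the second case we replace $p$ by $-p$. The *class* of a ruling is the class of its fibres.

## 3. Proof of Theorem 1

**Step 1: $-R_*B=A$.** The map $R$ preserves the orientation $\omega^2$ and reverses $\omega$. Hence $-R_*$ preserves self-intersection and area. The class $mA+nB$ has self-intersection $2mn$ and area $m+n$, so $A$ and $B$ are the only classes of self-intersection $0$ and area $1$. Therefore either $-R_*$ exchanges $A$ and $B$, or $R_*=-\mathrm{id}$.

The second case is impossible: $R_*[L]=[L]$, and $[L]\neq0$ because a Lagrangian sphere has self-intersection $-2$.

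**Step 2: the mirror image of a ruling.** Choose an $R$-invariant Riemannian metric $g$ and write $\omega=g(K\cdot,\cdot)$. Then $K$ is skew-adjoint and invertible, and it anticommutes with $dR$. So the usual almost complex structure $J=K(-K^2)^{-1/2}$ is tamed by $\omega$ and satisfies $dR\circ J=-J\circ dR$.

By (G1) there is a ruling $p$ of class $B$. Define

$$q=-p\circ R,\qquad \Phi=(p,q)\colon Q\to Q.$$

Since $R^2=\mathrm{id}$,

$$\Phi\circ R=(-q,-p)=R_0\circ\Phi. \tag{2}$$

The submersion $q$ is a ruling of class $A$. Indeed, its fibres are the images under $R$ of the fibres of $p$. As $R$ reverses $J$, they are $J$-spheres of class $-R_*B=A$. Moreover, the antipodal map reverses $\sigma$, so for $w=dR(v)$ we have

$$q^*\sigma(v,Jv)=-p^*\sigma(w,-Jw)=p^*\sigma(w,Jw).$$

Thus $q$ satisfies (1).

**Step 3: two rulings are coordinates.** By (G1), each fibre of $p$ meets each fibre of $q$ exactly once and transversally. This says that $\Phi$ is bijective and $d\Phi$ is injective, so $\Phi$ is a diffeomorphism.

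By (1), the form $\Phi^*\omega=p^*\sigma+q^*\sigma$ tames $J$. Also by (1), $\Phi$ maps the fibres of $p$ and $q$ onto the spheres $\mathrm{pt}\times S^2$ and $S^2\times\mathrm{pt}$, respectively, preserving their orientations. Hence $\Phi$ acts trivially on $H_2(Q;\mathbb Z)$.

**Step 4: Moser's argument.** The closed forms

$$\omega_t=(1-t)\,\omega+t\,\Phi^*\omega,\qquad 0\le t\le1,$$

all tame $J$, so they are symplectic. By (2), $R^*\omega_t=-\omega_t$. By Step 3, $\Phi^*\omega-\omega=d\beta$ for some 1-form $\beta$. Replacing $\beta$ by $\frac12(\beta-R^*\beta)$, we may assume that $R^*\beta=-\beta$.

Define a vector field $X_t$ by $\iota_{X_t}\omega_t=-\beta$. It is $R$-invariant, because $R$ changes the sign of both $\omega_t$ and $\beta$. So its flow $\psi_t$ commutes with $R$. Furthermore,

$$\frac{d}{dt}\,\psi_t^*\omega_t=\psi_t^*\big(d\beta+d\,\iota_{X_t}\omega_t\big)=0.$$

Therefore $\Gamma=\Phi\circ\psi_1$ satisfies $\Gamma^*\omega=\omega$ and $\Gamma\circ R=R_0\circ\Gamma$. It acts trivially on $H_2(Q;\mathbb Z)$, so it is Hamiltonian by (G2). ∎

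**Remark.** The transversality statement on which the proof in [KM] is built is now a consequence. By (2), $\Phi$ carries $L$ to the antidiagonal, and it carries the two Gromov foliations to the product foliations. Hence every leaf meets $L$ exactly once and transversally.

## 4. The remaining involutions

The fixed set was used only to exclude $R_*=-\mathrm{id}$, so the method also applies when the fixed set is a torus or is empty. Let $a(x)=-x$ be the antipodal map of $S^2$, and let $c(x_1,x_2,x_3)=(x_1,x_2,-x_3)$ be the reflection in the equator.

**Theorem 2.** *Every anti-symplectic involution $R$ of $(Q,\omega)$ is conjugate by a Hamiltonian diffeomorphism to exactly one of*

$$R_0,\qquad c\times c,\qquad c\times a,\qquad a\times c,\qquad a\times a.$$

*Proof.* If $-R_*$ exchanges $A$ and $B$, then Steps 2–4 conjugate $R$ to $R_0$. Otherwise $R_*=-\mathrm{id}$, by the first paragraph of Step 1.

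In that case choose $J$ as in Step 2, and rulings $p$ and $q$ of classes $B$ and $A$. The map $R$ sends each $J$-sphere to a $J$-sphere of the same class, so it permutes the fibres of each ruling. Thus $p\circ R=r_1\circ p$ and $q\circ R=r_2\circ q$ for smooth involutions $r_1,r_2$ of $S^2$. These reverse orientation, by (1) and because $R$ reverses $J$.

A smooth orientation-reversing involution of $S^2$ is conjugate to $c$ or $a$ by an orientation-preserving diffeomorphism. To see this, uniformize an invariant metric, so that the involution becomes an anti-holomorphic map of $\mathbb C\cup\{\infty\}$. Place two points that it exchanges at $0$ and $\infty$. It then has the form $z\mapsto\lambda/\bar z$, and $\lambda$ is real because the map is an involution. Rescaling $z$ gives $\lambda=1$ or $\lambda=-1$, that is, $c$ or $a$.

After composing $p$ and $q$ with such diffeomorphisms, we may assume that $r_1,r_2\in\{c,a\}$. Then $\Phi=(p,q)$ satisfies (2) with the anti-symplectic involution $r_1\times r_2$ in place of $R_0$. Steps 3 and 4 apply word for word, and conjugate $R$ to $r_1\times r_2$.

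It remains to distinguish the five models. The first fixes a sphere, the second fixes a torus, and the last three have no fixed points. For these three, consider the homology classes represented by continuous maps $u\colon S^2\to Q$ with $u\circ a=R\circ u$. This set of classes is invariant under Hamiltonian conjugation. If $r_i=a$, then the $i$-th component of $u$ is an odd map, so it has odd degree by Borsuk's theorem.

For $c\times a$, the set therefore does not contain $A$. It does contain $B$, represented by $u(x)=(e,x)$ with $e$ on the equator. Symmetrically, for $a\times c$ it contains $A$ but not $B$. For $a\times a$ it contains neither. ∎

In particular, a torus in $Q$ that is the fixed set of an anti-symplectic involution is Hamiltonian isotopic to the Clifford torus $\mathrm{Fix}(c\times c)$. This is the main theorem of Kim [K], whose proof uses neck-stretching and the Cieliebak–Schwingenheuer criterion. Neither is needed here.

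Theorem 2 answers, for $Q$, the classification question posed by Brendel, Kim and Moon [BKM]. I claim only the direct proof as new. Smirnov [S, §1] explains how the classification up to symplectomorphism follows from the results announced in [KS], and the Hamiltonian classification can then be deduced using (G2).
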